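\documentclass[12pt,twoside,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\perfd{{\rm perfd}}
\newcommand\red{{\rm red}}
\newcommand\sn{{\rm sn}}
\newcommand\spc{{\rm sp}}
\newcommand\Spec{{\rm Spec}}
\newcommand\TopSpec{{\rm Spec_{Top}}}
\newcommand\Tr{{\rm Tr}}
\newcommand\Ann{{\rm Ann}}

\begin{document}

\title{Closed radical ideals and seminormal algebras\\ over perfectoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quotient of a perfectoid Tate ring by a closed ideal is perfectoid as soon as it is reduced. This answers a question of Kedlaya and Dine, and it extends Dine's tilting correspondence from spectrally reduced ideals to all closed radical ideals. For integral perfectoid rings we show that the principality of $\ker(\theta)$ in the definition can be replaced by reducedness. We then pass from quotients to arbitrary integral algebras over a perfectoid ring and prove that their perfectoidization is the $p$-adic completion of their seminormalization. As an application, a finite Banach algebra over a perfectoid Tate ring is perfectoid if and only if it is seminormal.
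\end{abstract}

\section{Introduction}

Scholze's tilting functor \cite{Scholze} attaches to a perfectoid Tate ring $R$ a perfect Banach ring $R^{\flat}$ of characteristic $p$, together with a multiplicative map $R^{\flat}\to R$, $f\mapsto f^{\#}$. The perfectoid quotients of $R^{\flat}$ are easy to recognize. A reduced quotient of a perfect ring is perfect, so they are the quotients by closed radical ideals. For $R$ itself the known criterion is analytic. Following Dine \cite{Dine}, call an ideal $I\subsetneq R$ \textit{spectrally reduced} if it is equal to its spectral radical
\begin{equation*}
I_{\spc}=\bigcap_{\substack{\phi\in\mathcal{M}(R)\\ I\subseteq\ker(\phi)}}\ker(\phi),
\end{equation*}
where $\mathcal{M}(R)$ is the Berkovich spectrum. The main theorem of \cite{Dine}, which builds on \cite{BS} and \cite{Kedlaya}, says that $R/I$ is perfectoid for such $I$, and that
\begin{equation*}
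I\mapsto I^{\flat}=\{\,f\in R^{\flat}\mid f^{\#}\in I\,\}
\end{equation*}
is a bijection from the spectrally reduced ideals of $R$ to those of $R^{\flat}$. On prime ideals it gives a homeomorphism $\TopSpec(R)\simeq\TopSpec(R^{\flat})$, where $\TopSpec$ denotes the set of spectrally reduced primes with the Zariski topology. Dine and Ishizuka \cite{DI} extended the correspondence to integral perfectoid rings, for those ideals whose quotient is assumed to be perfectoid. Navarro Chafloque \cite{Navarro} recently classified these ideals by their reductions modulo $p$.

These results leave open whether every closed radical ideal of $R$, or even every closed prime ideal, takes part in the correspondence. For arbitrary seminormed rings, Question 2.20 of \cite{Dine} asks whether closed radical ideals are spectrally reduced. Remark 2.21 there singles out the perfectoid case, which goes back to Kedlaya (\cite{Kedlaya}, Remark 2.9.16). Our first result settles that case.

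\begin{thm}[Theorem \ref{Nullstellensatz}, Corollary \ref{Tate tilting}]\label{A}
Let $R$ be a perfectoid Tate ring. For every ideal $I\subsetneq R$ we have
\begin{equation*}
I_{\spc}=\overline{\sqrt{I}}.
\end{equation*}
Hence $R/I$ is a perfectoid Tate ring if and only if $I$ is closed and radical. The map $I\mapsto I^{\flat}$ is an inclusion-preserving bijection between all closed radical ideals of $R$ and all closed radical ideals of $R^{\flat}$, and it restricts to a homeomorphism between the spaces of closed prime ideals.
\end{thm}

The bijection is Dine's; what is new is that its domain contains every closed radical ideal. For general Banach algebras, even uniform ones, Question 2.20 has a negative answer (Example \ref{General Banach algebras}). The closest precedent for Theorem \ref{A} that we know of is the work of Fresnel and de Mathan \cite{FdM} on the $p$-adic Fourier transform. As explained in the introduction of \cite{Navarro}, it yields the displayed equality for the particular ideal $(t-1)$ of $\mathbb{Q}_{p}^{\rm cycl}\langle t^{1/p^{\infty}}\rangle$.

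We deduce Theorem \ref{A} from an integral statement. Recall from \cite{BMS}, Definition 3.5, that a ring $S$ is \textit{perfectoid} if it is $\varpi$-adically complete for some $\varpi$ with $\varpi^{p}\mid p$, the Frobenius of $S/p$ is surjective, and the kernel of Fontaine's map $\theta\colon W(S^{\flat})\to S$ is principal. The last condition has an elementary substitute.

\begin{thm}[Theorem \ref{Closure of the radical}, Corollary \ref{Reduced criterion}]\label{B}
If $I$ is any ideal of a perfectoid ring $A$, then the $p$-adic completion of $A/\sqrt{I}$ is perfectoid. A ring $S$ which is $\varpi$-adically complete for some $\varpi$ with $\varpi^{p}\mid p$, and for which the Frobenius of $S/p$ is surjective, is perfectoid if and only if it is reduced.
\end{thm}

Quotients are the simplest integral algebras. Bhatt and Scholze (\cite{BS}, Theorem 10.11) proved that every integral algebra $B$ over a perfectoid ring has a universal map to a perfectoid ring $B_{\perfd}$. Ishizuka \cite{Ishizuka} identified $B_{\perfd}$ with the completed $p$-root closure of $B$ in $B[1/p]$ when $B$ is $p$-torsion-free and semiperfectoid. Ishizuka and Navarro Chafloque \cite{INC} describe it as a $p$-root closure for $p$-torsion-free finitely presented finite algebras which are \'etale away from $p$, and they compute it for certain Kummer and split algebras. In the other direction, perfectoid rings are known to be seminormal (\cite{KL}, Theorem 3.7.4, and \cite{Pure}, Lemma 4.28). We show that seminormalization and completion always suffice, without any hypothesis on torsion or ramification.

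\begin{thm}[Theorem \ref{Seminormalization}]\label{C}
Let $A$ be a perfectoid ring and let $B$ be an integral or quasi-finite $A$-algebra. Then the $p$-adic completion of the seminormalization of $B$ is perfectoid, and it is the initial perfectoid $B$-algebra.
\end{thm}

Reduced quotients of $A$ turn out to be seminormal (Proposition \ref{Radical ideals}), so this contains the first assertion of Theorem \ref{B}. For Tate rings we obtain the following extension of the criterion in Theorem \ref{A}.

\begin{thm}[Theorem \ref{Banach algebras}]\label{D}
Let $R$ be a perfectoid Tate ring and let $S$ be a Banach $R$-algebra. Assume either that $S$ is finite over $R$, or that $S$ is uniform and its elements integral over $R$ are dense. Then $S$ is perfectoid if and only if it is seminormal.
\end{thm}

In the finite case uniformity is part of the conclusion. In the second case it cannot be omitted (Example \ref{Non-uniform field}).

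The idea behind the proofs is the following. On a cover of $A$ where $f\in A$ has $p$-power roots, the radical of $(f)$ is the union of the ideals $f^{1/p^{k}}J_{f}$, where $J_{f}$ consists of the functions which vanish wherever $f$ does. The \v{C}ech complex of $J_{f}$ is exact by results of Bhatt and Scholze. That of $f^{1/p^{k}}J_{f}$ differs from it by a $p^{k}$-th root of unity, which is $p$-adically close to $1$, and so it is exact too. This lets us descend statements about radical ideals although these ideals need not be complete.

\medskip\noindent
\textbf{Outline.} Section 2 establishes descent for radical ideals and proves Theorem \ref{B}. In Section 3 we combine this descent with a stratification of the base to prove Theorem \ref{C}. Section 4 treats Tate rings. It contains the proofs of Theorems \ref{A} and \ref{D} and examples showing the limits of these results.

\medskip\noindent
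\textbf{Notation and terminology.} Rings are commutative and unital, and $p$ is a fixed prime. A \textit{perfectoid ring} is understood in the sense of \cite{BMS} recalled above. It may have $p$-torsion or be zero, and it carries its $p$-adic topology. A \textit{perfectoid Tate ring} is a complete uniform Tate ring $R$ with a topologically nilpotent unit $\varpi$ such that $\varpi^{p}\mid p$ in the ring $R^{\circ}$ of power-bounded elements and Frobenius $R^{\circ}/\varpi\to R^{\circ}/\varpi^{p}$ is bijective. A \textit{Banach $R$-algebra} is a complete Tate ring with a continuous homomorphism from $R$. We use the open mapping theorem for Banach modules over $R$ \cite{Henkel}, and its consequence the closed graph theorem. Complete always includes Hausdorff. We write $\overline{I}$ for the closure of $I$ and $\widehat{B}$ for the $p$-adic completion of $B$. A closed prime ideal is a prime ideal which is closed as a subset of the ring.

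\section{Radical ideals in a perfectoid ring}

By a \textit{point} of a perfectoid ring $A$ we mean a homomorphism $x\colon A\to O$, where $O$ is a $p$-adically complete valuation ring of rank $\leq 1$ with algebraically closed fraction field. Such a ring $O$ is perfectoid. A map $A\to V$ of perfectoid rings is a \textit{cover} (for the $p$-complete arc topology) if every point $A\to O$ extends to $V$ after $O$ is replaced by a faithfully flat extension of the same kind. Covers are stable under completed base change. We write $V^{n}$ for the $p$-completed tensor product of $n+1$ copies of $V$ over $A$. A functor $\mathcal{F}$ from perfectoid $A$-algebras to abelian groups is \textit{acyclic} for the cover if
\begin{equation*}
0\to\mathcal{F}(A)\to\mathcal{F}(V^{0})\to\mathcal{F}(V^{1})\to\cdots
\end{equation*}
is exact. If two terms of a short exact sequence of functors are acyclic, so is the third.

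We rely on the following facts about a perfectoid ring $A$.
\begin{enumerate}[(P1)]
\item $A$ is reduced and $p$-adically complete. Some unit multiple $\pi$ of $p$ has a compatible system of $p$-power roots, and for any such system the $p$-th power map $A/\pi^{1/p}\to A/p$ is bijective (\cite{BMS}, Lemmas 3.9 and 3.10; \cite{CS}, \S\S2.1.2--2.1.3). We fix $\pi$ and its roots.
\item Products of perfectoid rings are perfectoid. So are $p$-completed tensor products of arbitrary families of perfectoid $A$-algebras, and the $p$-adic completion of $A/(f^{1/p^{\infty}})$ when $f$ has compatible $p$-power roots (\cite{CS}, Proposition 2.1.11).
\item For a finite and finitely presented $A$-algebra $B$ there is an initial perfectoid $B$-algebra $B_{\perfd}$. For $f\in A$ the map $A\to(A/f)_{\perfd}$ is surjective (\cite{BS}, Theorem 10.11, Corollary 8.14 and Theorem 7.4).
\item The functor $W\mapsto W$ is acyclic for every cover (\cite{BS}, Proposition 8.10). There is a cover $A\to V=\prod_{i}O_{i}$ given by a set of points (\cite{BS}, Remark 8.9). We call it a \textit{standard cover}.
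\end{enumerate}
By (P4), an equality in a perfectoid ring can be checked at its points. By (P2) and the universal property, the formation of $B_{\perfd}$ commutes with completed base change along maps of perfectoid rings. In a standard cover $V$ all monic polynomials split and all elements have compatible $p$-power roots. Moreover, for $a,b\in V$ there is a decomposition $V=V'\times V''$ with $a\mid b$ in $V'$ and $b\mid a$ in $V''$.

\begin{mydef}
For $f\in A$ let $J_{f}(A)$ be the ideal of all $h\in A$ which vanish at every point at which $f$ vanishes.
\end{mydef}

\begin{lemma}\label{J}
Let $A$ be a perfectoid ring and $f\in A$.
\begin{enumerate}[(i)]
\item $J_{f}(A)$ is the kernel of $A\to(A/f)_{\perfd}$. In particular it is closed and radical.
\item If $g\in A$ vanishes at the same points as $f$, then $J_{g}(A)=J_{f}(A)$, and multiplication by $g$ is injective on this ideal.
\item The functor $J_{f}$ is acyclic for every cover of $A$.
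\item Let $b\in A$ satisfy $x(f)\mid x(b)$ at every point $x$. For each $h\in J_{f}(A)$ there is a unique $h'\in J_{f}(A)$ with $fh'=bh$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $(A/f)_{\perfd}$ are the points of $A$ which kill $f$, and this gives (i). Part (ii) is checked at points. For (iii), apply (P4) to a cover $A\to V$ and to its base change $(A/f)_{\perfd}\to(V/f)_{\perfd}$, and use the surjectivity in (P3).

For (iv), take a standard cover $V$ and write $b=fc$ with $c\in V$. The coboundary of $ch\in J_{f}(V)$ lies in $J_{f}(V^{1})$. It is killed by $f$, because $fch=bh$ comes from $A$. So it is zero by (ii), and $ch\in J_{f}(A)$ by (iii). Uniqueness follows from (ii).
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{Principal}
Let $A\to V$ be a cover and let $f\in A$ have a compatible system of $p$-power roots in $V$. Then the functor $W\mapsto\sqrt{fW}$ is acyclic for this cover.
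\end{prop}

\begin{proof}
Suppose that $h\in A$ and $h^{N}\in fV$. Since $A\to V$ is a cover, $x(f)\mid x(h^{N})$ at every point $x$ of $A$. Thus $h\in J_{f}(A)$, and Lemma \ref{J}(iv) with $b=h^{N}$ gives $h^{N+1}\in fA$. Together with (P4), this proves exactness at the first two terms.

We regard the roots of $f$ as elements of each $V^{n}$ through the first tensor factor. We claim that
\begin{equation}\label{union}
\sqrt{fV^{n}}=\bigcup_{q}f^{1/q}J_{f}(V^{n}),
\end{equation}
where $q$ runs over the powers of $p$. The right side is clearly contained in the left. Conversely, let $h^{q}\in fV^{n}$ and put $v=f^{1/pq}$. Then $v^{p}$ divides $h$ at every point, so Lemma \ref{J}(iv) gives $h'\in J_{f}(V^{n})$ with $v^{p}h'=hv^{p-1}$. By Lemma \ref{J}(ii) we may cancel $v^{p-1}$ and obtain $h=vh'$. This proves \eqref{union}.

Now fix $q$ and put $u=f^{1/q}$ and $\tau=\pi^{1/pq}$. The differential $V^{n}\to V^{n+1}$ is $d=\sum_{i}(-1)^{i}\partial^{i}$. We have $\partial^{i}u=u$ for $i\geq 1$, while $u'=\partial^{0}u$ is another $q$-th root of $f$. Therefore
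\begin{equation*}
d(uh)=u\,dh+(u'-u)\,\partial^{0}h.
\end{equation*}
Let $x$ be a point of $V^{n+1}$. If $x(pf)=0$, then $x(u')=x(u)$. Otherwise $x(u')=\zeta x(u)$ with $\zeta^{q}=1$, and $p$ divides $(\zeta-1)^{q}$. In both cases $x(\tau^{p}u)$ divides $x(u'-u)$.

The element $\tau^{p}u$ vanishes at the same points as $pf$, and for $h\in J_{f}(V^{n})$ the element $\tau^{p-1}\partial^{0}h$ lies in $J_{pf}(V^{n+1})$. By Lemma \ref{J}(iv) there is a unique $e(h)\in J_{pf}(V^{n+1})$ with $\tau^{p}u\,e(h)=(u'-u)\tau^{p-1}\partial^{0}h$. Multiplication by $\tau$ is injective on $J_{pf}\subseteq J_{p}$, and $u'-u\in J_{pf}(V^{n+1})$, so we may cancel $\tau^{p-1}$. We have constructed $A$-linear maps
\begin{equation*}
e\colon J_{f}(V^{n})\to J_{pf}(V^{n+1})\qquad\text{such that}\qquad d(uh)=u\,d'h,\quad\text{where } d'=d+\tau e.
\end{equation*}
Since $u$ is injective on $J_{f}$, we have $d'd'=0$, and multiplication by $u$ identifies the complex $(J_{f}(V^{\bullet}),d')$ with $(uJ_{f}(V^{\bullet}),d)$. By \eqref{union} it remains to show that the former is exact in degrees $n\geq 1$.

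Let $z\in J_{f}(V^{n})$ with $d'z=0$, that is, $dz=-\tau ez$. Then $\tau\,d(ez)=0$, and so $d(ez)=0$. As $J_{pf}$ is acyclic, $ez=dw$ for some $w\in J_{pf}(V^{n})$. Now $d(z+\tau w)=0$. As $J_{f}$ is acyclic, $z+\tau w=dy_{0}$ for some $y_{0}\in J_{f}(V^{n-1})$. Hence
\begin{equation*}
z=d'y_{0}+\tau z_{1},\qquad z_{1}=-ey_{0}-w\in J_{pf}(V^{n}).
\end{equation*}
The element $d'z_{1}$ lies in $J_{pf}(V^{n+1})$ and is killed by $\tau$, so it is zero. We may therefore repeat the construction with $z_{1}$, and so on. We obtain $y_{i}\in J_{f}(V^{n-1})$ with $z\equiv d'(\sum_{i<N}\tau^{i}y_{i})$ modulo $\tau^{N}V^{n}$ for all $N$. Since $J_{f}(V^{n-1})$ is closed, $y=\sum_{i}\tau^{i}y_{i}$ lies in it, and $y-\sum_{i<N}\tau^{i}y_{i}\in\tau^{N}J_{f}(V^{n-1})$. Thus $z-d'y\in\bigcap_{N}\tau^{N}V^{n}=0$.
\end{proof}

\begin{prop}\label{Radical ideals}
Let $A$ be a perfectoid ring.
\begin{enumerate}[(i)]
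\item Let $A\to V$ be a cover and let $I\subseteq A$ be an ideal generated by elements which have compatible $p$-power roots in $V$. Then $W\mapsto\sqrt{IW}$ is acyclic for this cover.
\item A sum of radical ideals of $A$ is radical.
\item Every reduced quotient of $A$ is seminormal: whenever $a^{3}=b^{2}$ in it, there is a unique $y$ with $y^{2}=a$ and $y^{3}=b$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) we may assume that $I=(f_{1},\dots,f_{r})$, by passing to a filtered union. We argue by induction on $r$, for all $A$ and $V$ at once. The case $r=1$ is Proposition \ref{Principal}. For $r\geq 2$ put $I'=(f_{1},\dots,f_{r-1})$ and $\Sigma(W)=\sqrt{I'W}+\sqrt{f_{r}W}$. The ideal $f_{r}I'$ has $r-1$ generators with compatible roots in $V$. So the exact sequence
\begin{equation*}
0\to\sqrt{f_{r}I'W}\to\sqrt{I'W}\oplus\sqrt{f_{r}W}\to\Sigma(W)\to 0
\end{equation*}
shows that $\Sigma$ is acyclic.

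Apply this first to a standard cover $V$, for which the $f_{i}\in A$ may be arbitrary. We get $\Sigma(A)=A\cap\Sigma(V)$. The ideal $I'V$ is principal, so $V$ is a product of two rings in each of which one of $I'V$ and $f_{r}V$ contains the other. Hence $\Sigma(V)$ is radical, and so is $\Sigma(A)$. This proves
\begin{equation}\label{sum}
\sqrt{(f_{1},\dots,f_{r})}=\sqrt{(f_{1},\dots,f_{r-1})}+\sqrt{(f_{r})}
\end{equation}
for any $r$ elements of any perfectoid ring. Thus $\Sigma$ is the functor $W\mapsto\sqrt{IW}$, which completes the induction. Part (ii) follows from \eqref{sum}.

For (iii), note first that $y$ is unique in any reduced ring, since $y^{2}=y'^{2}$ and $y^{3}=y'^{3}$ imply $(y-y')^{3}=0$. In particular its existence can be checked in the local rings. Let $I$ be a radical ideal and $V$ a standard cover. The local rings of $V$ are valuation rings, hence so are those of $V/\sqrt{IV}$, and this ring is seminormal. By (i) and (P4), $A/I$ is the equalizer of the two maps from $V/\sqrt{IV}$ to the reduced ring $V^{1}/\sqrt{IV^{1}}$. By uniqueness, the solution $y\in V/\sqrt{IV}$ for given $a,b\in A/I$ lies in this equalizer.
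\end{proof}

\begin{thm}\label{Closure of the radical}
Let $I$ be an ideal of a perfectoid ring $A$. Then $A/\overline{\sqrt{I}}$, which is the $p$-adic completion of $A/\sqrt{I}$, is perfectoid. In particular, $A/I$ is perfectoid if and only if $I$ is closed and radical.
\end{thm}

\begin{proof}
We first show that $\sqrt{fA}$ is dense in $J_{f}(A)$ for every $f\in A$. Take a standard cover $V$, let $W=V^{n}$, and put $N=\sqrt{fW}$ and $J=J_{f}(W)$. By (P2) the quotient of $W$ by the closure of $(f^{1/p^{\infty}})$ is perfectoid, so $N$ is dense in $J$.

Multiplication by $p$ is bijective on $J/N$. Indeed, write $h\in J$ as $h=a+p^{2}w$ with $a\in N$ and $w\in W$. As $J$ is radical, $pw\in J$, so $h\in N+pJ$. If moreover $ph\in N$, then $h^{2}=ha+p^{2}hw\in N$, and so $h\in N$.

By Lemma \ref{J}(iii) and Proposition \ref{Principal}, the functor $W\mapsto J_{f}(W)/\sqrt{fW}$ is acyclic. Thus $J_{f}(A)/\sqrt{fA}$ is the kernel of a map of $\mathbb{Z}[1/p]$-modules. It is therefore $p$-divisible, which gives the asserted density.

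It follows that $\overline{\sqrt{I}}$ is the closure of the sum of the ideals $J_{f}(A)$ for $f\in\sqrt{I}$. The quotient of $A$ by this closure is the $p$-completed tensor product of the rings $(A/f)_{\perfd}$, and it is perfectoid by (P2). The last assertion now follows from (P1).
\end{proof}

\begin{cor}\label{Reduced criterion}
Let $S$ be a ring which is $\varpi$-adically complete for some $\varpi$ with $\varpi^{p}\mid p$, and suppose that the Frobenius of $S/p$ is surjective. Then $S$ is perfectoid if and only if it is reduced.
\end{cor}

\begin{proof}
We recall the standard argument that $S$ is a quotient of a perfectoid ring. By \cite{BMS}, Lemma 3.9, the map $\theta\colon W(S^{\flat})\to S$ is surjective, and after multiplying $\varpi$ by a unit we have $\varpi=\theta([\varpi^{\flat}])$. Write $p=\varpi^{p}\theta(c)$. The perfect ring $S^{\flat}$ is $\varpi^{\flat}$-adically complete, and $\xi=p-[\varpi^{\flat}]^{p}c$ is a distinguished element of $\ker(\theta)$. So $W(S^{\flat})/\xi$ is perfectoid (\cite{CS}, \S2.1.2) and surjects onto $S$. The kernel is closed because $S$ is $p$-adically separated. Now apply Theorem \ref{Closure of the radical}.
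\end{proof}

Main Theorem A of \cite{DI} states that $I\mapsto I^{\flat}$ is an inclusion-preserving bijection from the ideals of $A$ with perfectoid quotient to the $\pi^{\flat}$-adically closed radical ideals of $A^{\flat}$, and a homeomorphism on the primes among them. Here $\pi^{\flat}=(\pi^{1/p^{n}})_{n}$. (It is stated in characteristic $0$, and is trivial if $p=0$ in $A$.) Theorem \ref{Closure of the radical} turns this into a symmetric statement.

\begin{cor}\label{Integral tilting}
For every perfectoid ring $A$, tilting is an inclusion-preserving bijection between the $p$-adically closed radical ideals of $A$ and the $\pi^{\flat}$-adically closed radical ideals of $A^{\flat}$. It restricts to a homeomorphism between the spaces of closed prime ideals. \qed
\end{cor}

Call an ideal $N$ of a ring \textit{$p$-semiperfect} if each of its elements has the form $y^{p}+pz$ with $y,z\in N$. This depends only on $N$ as a non-unital ring, and it passes to quotients. It also passes to extensions, because $y^{p}+y'^{p}\in(y+y')^{p}+pN$ for $y,y'\in N$.

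\begin{lemma}\label{Semiperfect ideals}
Every radical ideal $N$ of a perfectoid ring $A$ is $p$-semiperfect.
\end{lemma}

\begin{proof}
Let $a\in N$ and write $a=y^{p}+\pi z$ in $A$. By (P1) for the perfectoid ring $A/\overline{N}$, we have $y\in\pi^{1/p}A+\overline{N}=\pi^{1/p}A+N$. After changing $z$ we may thus assume that $y\in N$. Then $\pi z\in N$, so $\pi^{1/p}z\in N$. With $\rho=\pi^{1-1/p}$ we get $a=y^{p}+\rho a_{1}$ with $a_{1}\in N$. In the same way $a_{1}=y_{1}^{p}+\rho a_{2}$ with $y_{1},a_{2}\in N$. Since $p\mid\rho^{2}$, it follows that $a\in(y+\rho^{1/p}y_{1})^{p}+pN$.
\end{proof}

\section{Seminormal algebras over a perfectoid ring}

We call a ring map \textit{subintegral} if it is integral, bijective on spectra, and induces isomorphisms on all residue fields. It need not be injective. We use the following properties of seminormalization (\cite{Swan}; \cite{Stacks}, Tag 0EUK). Seminormal rings are reduced. Every ring $B$ has a subintegral map $B\to B^{\sn}$ to a seminormal ring, unique up to unique isomorphism. This map is initial among maps to seminormal rings, its kernel is the nilradical, and it commutes with localization. A subintegral map out of a seminormal ring has a retraction, and it is an isomorphism if its target is reduced.

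All residue fields of a perfectoid ring $A$ are perfect, since the Frobenius of $A/p$ is surjective. The same then holds for integral and for quasi-finite $A$-algebras.

We will reduce Theorem \ref{C} to the algebras $A[T]/(F)$ with $F$ monic. Their seminormalizations will be filtered by subquotients of radical ideals in auxiliary perfectoid rings. This needs four lemmas. The first says that $\sqrt{fC}$ depends only on $C[1/f]$.

\begin{lemma}\label{Excision}
Let $W$ be a ring, $f\in W$, and $C$ a seminormal integral $W$-algebra. Then $C\to C[1/f]$ maps $\sqrt{fC}$ bijectively onto the set of $y\in C[1/f]$ such that $y^{N}/f$ is integral over $W$ for some $N\geq 1$.
\end{lemma}

\begin{proof}
The map is injective on $\sqrt{fC}$ because $C$ is reduced, and its image lies in the stated set. Given $y$ in that set, let $C'$ be the $C$-subalgebra of $C[1/f]\times C/\sqrt{fC}$ generated by $y'=(y,0)$. Clearing denominators in an integral equation for $y^{N}/f$ gives a monic equation for $y'$ whose lower coefficients lie in $fW$. So $C'$ is integral over $C$ and $y'\in\sqrt{fC'}$. We have $C'[1/f]=C[1/f]$. The map $C/\sqrt{fC}\to C'/\sqrt{fC'}$ is surjective, and the second projection is a retraction of it, so it is bijective. Thus $C\to C'$ is subintegral with reduced target. Hence $C=C'$ and $y'\in\sqrt{fC}$.
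\end{proof}

The second assertion of the next lemma is contained in \cite{BS}, Theorem 10.9; see also \cite{INC}. We prove both assertions by the same argument.

\begin{lemma}\label{Interpolation}
Let $A$ be a perfectoid ring and $G\in A[T]$ a monic polynomial with discriminant $\Delta$. Put $B=A[T]/(G)$. Then $B_{\perfd}$ is integral over $A$, and $B[1/\Delta]\to B_{\perfd}[1/\Delta]$ is an isomorphism.
\end{lemma}

\begin{proof}
Over a standard cover $V$ write $G=\prod_{i=1}^{n}(T-\alpha_{i})$. We choose the sign of $\Delta$ so that $\Delta=\prod_{k}G'(\alpha_{k})$. Each root defines a map $B_{\perfd}\to V$, $y\mapsto y(\alpha_{i})$. For $y\in B_{\perfd}$ consider the polynomials
\begin{equation*}
\chi=\prod_{i}(T-y(\alpha_{i})),\qquad L=\sum_{i}y(\alpha_{i})\prod_{j\neq i}G'(\alpha_{j})(T-\alpha_{j})
\end{equation*}
in $V[T]$. At a point of $V^{1}$ the two induced lists of roots differ by a permutation. By the universal property of $B_{\perfd}$, the two lists of values of $y$ differ by the same permutation. So $\chi$ and $L$ lie in $A[T]$ by (P4).

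Let $t$ be the image of $T$ in $B_{\perfd}$. After an extension of its valuation ring, each point of $B_{\perfd}$ factors through one of the $n$ maps to $V$. As $L(\alpha_{i})=\Delta y(\alpha_{i})$, it follows that $\chi(y)=0$ and $L(t)=\Delta y$. Finally, if $b\in A[T]$ has degree $<n$ and $b(t)=0$, then $b(\alpha_{i})=0$ for all $i$, and Lagrange interpolation gives $\Delta b=0$.
\end{proof}

\begin{lemma}\label{Split}
Let $W$ be a perfectoid ring, $I\subseteq W$ an ideal and $F=\prod_{i=1}^{n}(T-\alpha_{i})$ with $\alpha_{i}\in W$. Then $(W[T]/(F))^{\sn}\to(W[T]/(F,I))^{\sn}$ is surjective.
\end{lemma}

\begin{proof}
Put $N=\sqrt{I}$ and $N_{ij}=\sqrt{(\alpha_{i}-\alpha_{j})}$, and let
\begin{equation*}
E_{N}=\{\,(y_{i})\in(W/N)^{n}\mid y_{i}\equiv y_{j}\bmod N+N_{ij}\ \text{for all } i,j\,\}.
\end{equation*}
By Proposition \ref{Radical ideals}, $W/N$ is seminormal and each $W/(N+N_{ij})$ is reduced. Hence $E_{N}$ is seminormal. Evaluation at the roots gives an integral map $W[T]/(F,I)\to E_{N}$. Every prime of either ring comes from a prime $(\mathfrak{p},i)$ of $(W/N)^{n}$ and has the residue field of $\mathfrak{p}$. If $(\mathfrak{p},i)$ and $(\mathfrak{p},j)$ give the same prime of $W[T]/(F,I)$, then $\alpha_{i}-\alpha_{j}\in\mathfrak{p}$, so they give the same prime of $E_{N}$. The map is therefore subintegral, and $E_{N}=(W[T]/(F,I))^{\sn}$.

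We must show that $E_{0}\to E_{N}$ is surjective. As sums of radical ideals are radical, comparison of zero loci gives $(N_{1}\cap N_{2})+N_{3}=(N_{1}+N_{3})\cap(N_{2}+N_{3})$ for radical ideals of $W$. By induction, a finite system of congruences $c\equiv c_{l}\bmod N_{l}$, with radical $N_{l}$, is solvable whenever $c_{l}-c_{m}\in N_{l}+N_{m}$ for all $l,m$.

Let $(\bar{y}_{i})\in E_{N}$, and suppose that we have lifts $y_{1},\dots,y_{k-1}\in W$ with $y_{i}-y_{j}\in N_{ij}$. We need $y_{k}$ with $y_{k}\equiv\bar{y}_{k}\bmod N$ and $y_{k}\equiv y_{i}\bmod N_{ik}$ for $i<k$. These congruences are pairwise compatible, by the definition of $E_{N}$ and because the radical ideal $N_{ik}+N_{jk}$ contains $N_{ij}$. So $y_{k}$ exists.
\end{proof}

\begin{lemma}\label{Strata}
Let $A$ be a $\mathbb{Z}_{(p)}$-algebra and $F\in A[T]$ a monic polynomial of degree $n\geq 1$. There exist $f_{1},\dots,f_{m}\in A$ and monic $G_{1},\dots,G_{m}\in A[T]$ with the following properties, where $I_{i}=(f_{1},\dots,f_{i})$ and $I_{0}=0$. We have $p\in\sqrt{I_{m}}$, the discriminant of $G_{i}$ divides $f_{i}$, and there are isomorphisms of $W$-algebras
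\begin{equation*}
(W[T]/(F,I_{i-1}))_{\red}[1/f_{i}]\simeq(W[T]/(G_{i},I_{i-1}))_{\red}[1/f_{i}],
\end{equation*}
natural in the $A$-algebra $W$.
\end{lemma}

\begin{proof}
It suffices to treat the universal polynomial over $A=\mathbb{Z}_{(p)}[a_{1},\dots,a_{n}]$. Suppose that $I_{i-1}$ has been constructed and $p\notin\sqrt{I_{i-1}}$. Choose a prime $\mathfrak{p}$ minimal over $I_{i-1}$ with $p\notin\mathfrak{p}$. Its residue field has characteristic $0$, so the monic squarefree part $H$ of $F$ over this field is separable. Choose $g\notin\mathfrak{p}$ in all other primes minimal over $I_{i-1}$, such that $H$, $F/H$ and $H^{n}/F$ have coefficients in
\begin{equation*}
D=(A/\mathfrak{p})[1/g]=(A/\sqrt{I_{i-1}})[1/g].
\end{equation*}
For large $k$ the polynomial $g^{k\deg H}H(T/g^{k})$ lifts to a monic $G_{i}\in A[T]$. Let $f_{i}$ be $g$ times the discriminant of $G_{i}$. The surjection $D[T]/(F)\to D[T]/(H)\simeq D[T]/(G_{i})$ has nilpotent kernel, and it gives the required isomorphisms by base change. Since $f_{i}\notin\mathfrak{p}$ we have $I_{i}\supsetneq I_{i-1}$. As $A$ is Noetherian, the process stops.
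\end{proof}

\begin{prop}\label{Monogenic}
Let $A$ be a perfectoid ring, let $F\in A[T]$ be monic of positive degree, and put $C=(A[T]/(F))^{\sn}$. Then the Frobenius of $C/p$ is surjective.
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{Strata}. For a perfectoid $A$-algebra $W$ put
\begin{equation*}
C_{i}(W)=(W[T]/(F,I_{i}))^{\sn},\qquad K_{i}(W)=\ker(C_{i-1}(W)\to C_{i}(W))=\sqrt{f_{i}C_{i-1}(W)}.
\end{equation*}
Then $C=C_{0}(A)$. The ring $C_{m}(A)$ is a seminormal $\mathbb{F}_{p}$-algebra with perfect residue fields. Its Frobenius is subintegral, hence bijective. So it suffices to show, for $1\leq i\leq m$, that $K_{i}(A)$ is $p$-semiperfect and that $C_{i-1}(A)\to C_{i}(A)$ is surjective.

Put $P(W)=(W[T]/(G_{i}))_{\perfd}$ and $Q(W)=P(W)/\sqrt{I_{i-1}P(W)}$. The ring $Q(W)$ is seminormal by Proposition \ref{Radical ideals}(iii) and integral over $W$ by Lemma \ref{Interpolation}. By Lemmas \ref{Interpolation} and \ref{Strata},
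\begin{equation*}
Q(W)[1/f_{i}]\simeq(W[T]/(F,I_{i-1}))_{\red}[1/f_{i}].
\end{equation*}
The right side is thus seminormal, so it equals $C_{i-1}(W)[1/f_{i}]$. Applying Lemma \ref{Excision} to $C_{i-1}(W)$ and to $Q(W)$ gives a natural isomorphism of non-unital rings
\begin{equation}\label{graded}
K_{i}(W)\simeq\sqrt{f_{i}Q(W)}=\sqrt{I_{i}P(W)}\Big/\sqrt{I_{i-1}P(W)}.
\end{equation}
By Lemma \ref{Semiperfect ideals}, $K_{i}(A)$ is $p$-semiperfect.

Now let $A\to V$ be a standard cover. Its base change $P(A)\to P(V)$ is a cover whose completed tensor powers are the $P(V^{n})$, and all $f_{j}$ have compatible roots in $P(V)$. By \eqref{graded} and Proposition \ref{Radical ideals}(i), $K_{i}$ is acyclic for $A\to V$. Since $F$ splits over each $V^{n}$, the maps $C_{i-1}(V^{n})\to C_{i}(V^{n})$ are surjective by Lemma \ref{Split}. We obtain an exact sequence
\begin{equation*}
0\to K_{i}(A)\to H^{0}(C_{i-1}(V^{\bullet}))\to H^{0}(C_{i}(V^{\bullet}))\to 0.
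\end{equation*}
Pull it back along $C_{i}(A)\to H^{0}(C_{i}(V^{\bullet}))$. This gives a ring $D$ and maps $C_{i-1}(A)\to D\to C_{i}(A)$. The second map is surjective, and the first identifies $K_{i}(A)$ with the kernel of the second. The ring $D$ is reduced, being a subring of $C_{i-1}(V)\times C_{i}(A)$.

We claim that $C_{i-1}(A)\to D$ is subintegral. Modulo the common ideal $K_{i}(A)$ it is the seminormalization map $C_{i-1}(A)/K_{i}(A)\to C_{i}(A)$. In particular $D$ is integral over $C_{i-1}(A)$. In both rings $K_{i}(A)$ is the radical of the ideal generated by $f_{i}$, so the map is an isomorphism after inverting $f_{i}$. This proves the claim. Hence $C_{i-1}(A)=D$, and this ring surjects onto $C_{i}(A)$.
\end{proof}

\begin{thm}\label{Seminormalization}
Let $A$ be a perfectoid ring and $B$ an integral or quasi-finite $A$-algebra. Then $\widehat{B^{\sn}}$ is perfectoid, and it is the initial perfectoid $B$-algebra.
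\end{thm}

\begin{proof}
Put $C=B^{\sn}$. We first check that the Frobenius of $C/p$ is surjective. If $B$ is integral, each $c\in C$ is a root of a monic $F\in A[T]$. It then lies in the image of a map $(A[T]/(F))^{\sn}\to C$, and Proposition \ref{Monogenic} applies. If $B$ is quasi-finite, Zariski's main theorem shows that $\Spec(B)$ is open in $\Spec(B')$ for a finite $A$-algebra $B'$. Then $\Spec(C)$ is open in $\Spec(B'^{\,\sn})$, and surjectivity of Frobenius can be checked on local rings.

Next suppose that $y^{p}=p^{pm}c$ with $y,c\in C$ and $m\geq 1$. The finite map
\begin{equation*}
C\to C[Z]/(Z^{p}-c,\ p^{m}Z-y)
\end{equation*}
is an isomorphism after inverting $p$. Its fibre over a residue field $\kappa$ of characteristic $p$ is $\kappa[Z]/(Z^{p}-c)$, and $\kappa$ is perfect. So the map is subintegral and has a retraction. Thus $y\in p^{m}C$.

Let $z\in\widehat{C}$ with $z^{p}=0$. For each $m\geq 1$ choose $y\in C$ congruent to $z$ modulo $p^{pm}$. Then $y^{p}\in p^{pm}C$, so $y\in p^{m}C$ and $z\in p^{m}\widehat{C}$. Hence $z=0$, and $\widehat{C}$ is reduced. It is perfectoid by Corollary \ref{Reduced criterion}, applied with $\varpi=\pi^{1/p}$. The universal property holds because all perfectoid rings are seminormal and $p$-adically complete.
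\end{proof}

\begin{cor}
Let $S$ be a $p$-adically complete algebra over a perfectoid ring $A$ in which the elements integral over $A$ are dense. Then $S$ is perfectoid if and only if it is seminormal.
\end{cor}

\begin{proof}
If $S$ is seminormal, so is the integral closure $C$ of $A$ in $S$. As $C/p\to S/p$ is surjective, Theorem \ref{Seminormalization} shows that the Frobenius of $S/p$ is surjective. Now apply Corollary \ref{Reduced criterion}. The converse is part of Proposition \ref{Radical ideals}(iii).
\end{proof}

\section{Perfectoid Tate rings and closed radical ideals}

Throughout this section $R$ is a perfectoid Tate ring and $\varpi$ is a topologically nilpotent unit with $\varpi^{p}\mid p$ in $R^{\circ}$. Then $R^{\circ}$ is a perfectoid ring (\cite{BMS}, Lemma 3.20). Its localization $R$ is therefore seminormal and has perfect residue fields. We first pass from $p$-adic to $\varpi$-adic completions.

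\begin{lemma}\label{Generic fibre}
Let $D$ be a $\varpi$-torsion-free $R^{\circ}$-algebra such that $\widehat{D}$ is perfectoid, and let $D'$ be the $\varpi$-adic completion of $D$. Then $D'[1/\varpi]$, with ring of definition $D'$, is a perfectoid Tate ring.
\end{lemma}

\begin{proof}
By (P1), Frobenius is a ring isomorphism $D/\pi^{1/p}\to D/p$. The $p$-th power of $\pi^{1/p}/\varpi$ lies in $R^{\circ}$, so $\varpi\mid\pi^{1/p}$ in $R^{\circ}$. Hence Frobenius $D/\varpi\to D/\varpi^{p}$ is bijective. The same holds for the $\varpi$-torsion-free complete ring $D'$, and the claim follows from \cite{BMS}, Lemmas 3.10 and 3.21.
\end{proof}

\begin{thm}\label{Nullstellensatz}
For every ideal $I\subsetneq R$ the quotient $R/\overline{\sqrt{I}}$ is a perfectoid Tate ring, and $I_{\spc}=\overline{\sqrt{I}}$. In particular, the following are equivalent: $I$ is closed and radical; $I$ is spectrally reduced; $R/I$ with its quotient topology is perfectoid.
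\end{thm}

\begin{proof}
The image $D$ of $R^{\circ}$ in $R/\sqrt{I}$ is reduced and $\varpi$-torsion-free. By Theorem \ref{Closure of the radical}, $\widehat{D}$ is perfectoid. The ring $D'[1/\varpi]$ of Lemma \ref{Generic fibre} is the completion of $R/\sqrt{I}$, which is $R/\overline{\sqrt{I}}$. So this quotient is perfectoid. It is non-zero because the units of $R$ form an open set. An ideal with perfectoid quotient is spectrally reduced, since the quotient is uniform (\cite{Dine}, Theorem 4.4). Thus $I_{\spc}\subseteq\overline{\sqrt{I}}$. The other inclusion holds because $I_{\spc}$ is closed and radical.
\end{proof}

\begin{cor}\label{Tate tilting}
The space $\TopSpec(R)$ consists of all closed prime ideals of $R$. The map $I\mapsto I^{\flat}$ is an inclusion-preserving bijection between the closed radical ideals of $R$ and of $R^{\flat}$, and it restricts to a homeomorphism between the spaces of closed prime ideals.
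\end{cor}

\begin{proof}
For spectrally reduced ideals, the bijection and the homeomorphism are \cite{Dine}, Proposition 4.9 and Theorem 4.16. Apply Theorem \ref{Nullstellensatz} to $R$ and to $R^{\flat}$.
\end{proof}

We turn to Banach $R$-algebras $S$, and write $S^{+}$ for the integral closure of $R^{\circ}$ in $S$. If $S$ is finite over $R$, we can choose module generators $x_{i}\in S^{+}$. By the open mapping theorem, $S_{0}=\sum_{i}R^{\circ}x_{i}\subseteq S^{+}$ is then open and bounded. The difficulty is that $S^{+}$ itself might be unbounded. The classical trace argument gives a first bound.

\begin{lemma}\label{Trace}
Let $S\neq 0$ be a reduced Banach $R$-algebra which is finite over $R$. Then $sS^{+}$ is bounded for some non-zero $s\in S$.
\end{lemma}

\begin{proof}
The kernel of $R\to S$ is closed and radical. By Theorem \ref{Nullstellensatz} we may replace $R$ by its quotient by this kernel; this can only enlarge $S^{+}$. So assume that $R\subseteq S$.

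Choose a non-zero $f\in R$ for which the $R[1/f]$-module $S[1/f]$ has as few generators as possible. This module is free: since $R$ is reduced, a non-zero coefficient in a relation could be inverted to remove a generator. Let $\mathfrak{p}$ be a minimal prime not containing $f$. Then $S_{\mathfrak{p}}$ is a reduced finite algebra over the perfect field $R_{\mathfrak{p}}$, so its trace form is non-degenerate. After replacing $f$ by a non-zero multiple, we may assume that the trace form of $S[1/f]$ over $R[1/f]$ is perfect and that $f\in R^{\circ}$. Choose a basis of elements $e_{i}\in S^{+}$, with dual basis $e_{i}^{*}$.

By reducedness, $fR$ embeds in $R[1/f]$ and $fS$ embeds in $S[1/f]$. For large $N$ we may therefore regard $t=f^{N}\Tr$ as a map $S\to fR$, and $e_{i}'=f^{N}e_{i}^{*}$ as an element of $fS$. Let $y\in S^{+}$ and $\phi\in\mathcal{M}(R)$. If $\phi(f)=0$, then $\phi(t(y))=0$. Otherwise the image of $\Tr(y)$ in the residue field of $\phi$ is a sum of eigenvalues which are integral over $R^{\circ}$, so $\phi(t(y))\leq 1$. As $R$ is uniform, $t(S^{+})\subseteq R^{\circ}$. Finally,
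\begin{equation*}
f^{2N}y=\sum_{i}t(ye_{i})e_{i}'
\end{equation*}
holds in $S[1/f]$, and hence in $S$ because both sides lie in $fS$. So $f^{2N}S^{+}\subseteq\sum_{i}R^{\circ}e_{i}'$ is bounded.
\end{proof}

\begin{thm}\label{Banach algebras}
Let $S$ be a Banach $R$-algebra, and assume one of the following:
\begin{enumerate}[(a)]
\item $S$ is finite over $R$;
\item $S$ is uniform, and the elements integral over $R$ are dense in $S$.
\end{enumerate}
Then $S$ is a perfectoid Tate ring if and only if it is seminormal.
\end{thm}

Step 2 of the proof is a gliding hump argument in the spirit of Katznelson's square root theorem for Banach function algebras \cite{Katznelson}.

\begin{proof}
We have already seen that perfectoid Tate rings are seminormal. Conversely, let $S$ be seminormal. Then so is $S^{+}$. Let $P^{+}$ be its $\varpi$-adic completion. By Theorem \ref{Seminormalization} and Lemma \ref{Generic fibre}, $P=P^{+}[1/\varpi]$ is a perfectoid Tate ring.

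In case (b), $S^{+}\subseteq S^{\circ}$ is bounded, so we get a continuous map $P\to S$ with dense image. A uniform Banach ring which receives such a map from a perfectoid Tate ring is perfectoid (\cite{KL}, Theorem 3.3.18(ii)).

In case (a), $S^{+}$ is open, so we get a continuous map $\iota\colon S\to P$ with dense image, and $\iota^{-1}(P^{+})=S^{+}$. By the open mapping theorem it suffices to prove that $\iota$ is bijective.

\textit{Step 1: $\iota$ is injective.} Its kernel is $N=\bigcap_{k}\varpi^{k}S^{+}$. The ideal $\Ann(N)$ is closed, and it is radical because $S$ is reduced. Suppose that $N\neq 0$. Lemma \ref{Trace} for $S'=S/\Ann(N)$ gives $s\in S\setminus\Ann(N)$ such that $sS'^{+}$ is bounded in $S'$. The image of $sN$ lies in $\bigcap_{k}\varpi^{k}sS'^{+}=0$. So $sN\subseteq N\cap\Ann(N)=0$, a contradiction.

We now regard $S$ as a subring of $P$, with its own topology, and consider the conductor
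\begin{equation*}
\mathfrak{c}=\{\,y\in P\mid yP\subseteq S\,\}.
\end{equation*}
It is a radical ideal of $P$. Indeed, if $y^{2}\in\mathfrak{c}$ and $z\in P$, then $(yz)^{2}$ and $(yz)^{3}$ lie in $S$. As $S$ is seminormal and $P$ is reduced, $yz\in S$.

\textit{Step 2: $\mathfrak{c}\cap P^{+}$ is bounded in $S$.} For $y\in\mathfrak{c}$, multiplication by $y$ is a continuous map $P\to S$, by the closed graph theorem. So there is a least integer $w(y)\geq 0$ with $\varpi^{w(y)}yP^{+}\subseteq S_{0}$. It suffices to show that $w$ is bounded on $\mathfrak{c}\cap P^{+}$. Suppose that $y_{k}\in\mathfrak{c}\cap P^{+}$ and $w(y_{k})\to\infty$. Put $n_{k}=\lceil w(y_{k})/3\rceil$ and $u_{k}=\varpi^{2n_{k}}y_{k}$. If $n_{k}\leq n_{l}$, then
\begin{equation}\label{hump}
u_{k}u_{l}P^{+}\subseteq\varpi^{2n_{k}+2n_{l}}y_{k}P^{+}\subseteq\varpi^{2n_{l}-n_{k}}S_{0}\subseteq\varpi^{n_{l}}S_{0}.
\end{equation}
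Let $c_{0}(P)$ be the Banach $R$-module of null sequences in $P$, and consider the continuous map
\begin{equation*}
\sigma\colon c_{0}(P)\to P,\qquad z=(z_{k})\mapsto\sum_{k}u_{k}z_{k}.
\end{equation*}
For $v\in P$ the double series $\sigma(z)^{2}v=\sum_{k,l}u_{k}u_{l}z_{k}z_{l}v$ converges in $S$, by \eqref{hump}. Thus $\sigma(z)^{2}\in\mathfrak{c}$, and so $\sigma(z)\in\mathfrak{c}\subseteq S$. By the closed graph theorem, $\sigma$ is continuous as a map to $S$. Hence there is an integer $c\geq 0$ with $\varpi^{c}u_{k}P^{+}\subseteq S_{0}$ for all $k$. This gives $3n_{k}-2\leq w(y_{k})\leq 2n_{k}+c$, which is false for large $k$.

\textit{Step 3: $\mathfrak{c}=S$.} First, $\mathfrak{c}$ is closed in $S$. Indeed, let $y_{k}\in\mathfrak{c}$ converge to $y\in S$, and let $v\in P$. The sequence $y_{k}v$ lies in $\mathfrak{c}$ and is Cauchy in $P$. By Step 2 it is Cauchy in $S$, and so $yv\in S$.

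Suppose that $\mathfrak{c}\neq S$. Lemma \ref{Trace} for $S/\mathfrak{c}$ gives $s\in S\setminus\mathfrak{c}$ such that the image of $sS^{+}$ in $S/\mathfrak{c}$ is bounded. After multiplying $s$ by a power of $\varpi$, we have $s\in S^{+}$ and $sS^{+}\subseteq S_{0}+\mathfrak{c}$. Since $S_{0}\subseteq S^{+}$, this gives
\begin{equation*}
sS^{+}\subseteq S_{0}+(\mathfrak{c}\cap S^{+}),
\end{equation*}
which is bounded by Step 2. So multiplication by $s$ extends by continuity to a map $P\to S$. This means that $s\in\mathfrak{c}$, a contradiction. Thus $1\in\mathfrak{c}$ and $S=P$.
\end{proof}

We end with three examples which show the limits of these results.

\begin{example}
The two operations in $\overline{\sqrt{I}}$ cannot be interchanged. Let $K$ be a perfectoid field, $\varpi\in K$, and $R=K\langle X^{1/p^{\infty}}\rangle$. The ideal $I=(X)$ is closed, and $h=\sum_{n}\varpi^{n}X^{1/p^{n}}$ lies in $\overline{\sqrt{I}}$. If $h^{N}\in I$, then the Gauss norms of radius $r\leq 1$ satisfy $|h|_{r}^{N}\leq Cr$ for some constant $C$. But $|h|_{r}\geq|\varpi|^{n}r^{1/p^{n}}$ for all $n$. Taking $p^{n}>N$ and $r\to 0$ gives a contradiction. So $h\notin\sqrt{\overline{I}}$.
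\end{example}

\begin{example}\label{General Banach algebras}
Theorem \ref{Nullstellensatz} fails for uniform Banach algebras. We use a weighted power series algebra of a kind familiar from complex Banach algebras. Let $E$ be the ring of series $\sum a_{n}T^{n}\in\mathbb{Q}_{p}[[T]]$ with $|a_{n}|p^{-n^{2}}\to 0$, normed by $\max_{n}|a_{n}|p^{-n^{2}}$. It is a Banach algebra and a domain, and $T$ has spectral seminorm $0$. The Tate algebra $\mathbb{Q}_{p}\langle X_{1},X_{2},\dots\rangle$, whose norm is multiplicative, surjects onto $E$ by $X_{n}\mapsto p^{-n^{2}}T^{n}$. The kernel is a closed prime ideal which is not spectrally reduced.
\end{example}

\begin{example}\label{Non-uniform field}
Uniformity cannot be dropped in Theorem \ref{Banach algebras}(b). Let $K$ be the completion of $\mathbb{Q}_{p}(p^{1/p^{\infty}})$, and let $L$ be the union of a strictly increasing sequence of finite extensions $L_{k}$ of $K$. For $y$ in the completion of the valued field $L$, let $\delta_{k}(y)$ be the distance from $y$ to $L_{k}$. Put
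\begin{equation*}
S=\{\,y\mid 2^{k}\delta_{k}(y)\to 0\,\},\qquad\lVert y\rVert=\max\bigl(|y|,\ \sup_{k}2^{k}\delta_{k}(y)\bigr).
\end{equation*}
This is a Banach space over $K$ in which $L$ is dense. It is a Banach algebra because $\delta_{k}(yz)\leq\max(|y|\delta_{k}(z),|z|\delta_{k}(y))$. It is a field, hence seminormal, because $\delta_{k}(1/y)=\delta_{k}(y)/|y|^{2}$ once $\delta_{k}(y)<|y|$. Every $y\in S$ with $|y|\leq 1$ is power-bounded, since $\delta_{k}(y^{n})\leq\delta_{k}(y)$. By Riesz's lemma there is such a $y\in L_{k+1}$ with $\delta_{k}(y)\geq 1/2$, and then $\lVert y\rVert\geq 2^{k-1}$. So $S$ is not uniform, and in particular it is not perfectoid.
\end{example}

\end{document}
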